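\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\kk}{{\mathsf{k}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\Gm}{{\mathbb{G}_{\mathrm{m}}}}
\newcommand{\cB}{{\mathscr{B}}}
\newcommand{\cE}{{\mathscr{E}}}
\newcommand{\cF}{{\mathscr{F}}}
\newcommand{\cI}{{\mathscr{I}}}
\newcommand{\cJ}{{\mathscr{J}}}
\newcommand{\cO}{{\mathscr{O}}}
\newcommand{\cU}{{\mathscr{U}}}
\newcommand{\cV}{{\mathscr{V}}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fU}{{\mathfrak{U}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\CHom}{\mathscr{H}\mathit{om}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
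\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Symmetric squares and cubes of Gushel--Mukai fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the symmetric square of a complex Gushel--Mukai fourfold $X$ is birational to $X \times \P^4$ whenever $X$ has a discriminant not divisible by~$8$. If it has a discriminant congruent to $2$ modulo~$8$, then also its symmetric cube is birational to $X \times \P^8$. The second condition holds on infinitely many divisors in the moduli space, including divisors whose very general members are irrational. The proof uses two families of geometrically rational surfaces on~$X$, and a modular description of symmetric powers of a conic bundle in terms of its even Clifford algebra.
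\end{abstract}

\maketitle

\section{Introduction}

This paper is about the birational types of symmetric powers of Gushel--Mukai fourfolds. For a smooth cubic hypersurface $Y$ of dimension $n$, taking the third point on a chord gives a birational equivalence
\begin{equation}\label{eq:cubic}
\Sym^2 Y \approx Y \times \P^n .
\end{equation}
It is the starting point of the relation of Galkin and Shinder in the Grothendieck ring~\cite{GS} and of Voisin's study of decompositions of the diagonal of cubics~\cite{Voi}. Gushel--Mukai fourfolds resemble cubic fourfolds in their Hodge theory and their derived categories. But they are intersections of quadrics, so a chord has no third point. We show that the analogue of~\eqref{eq:cubic} nevertheless holds on infinitely many Noether--Lefschetz divisors, and that on infinitely many of them it has a counterpart for three points.

Our point of departure is~\cite{Kuz}. There a family of sextic del Pezzo surfaces is described through relative moduli spaces of sheaves and their Brauer classes, and Gushel--Mukai fourfolds containing a Veronese surface are one of the two motivating examples. Such a fibration comes from a particular surface of small degree. We use instead two covering families of surfaces that exist on \emph{every} ordinary Gushel--Mukai fourfold. An extra algebraic class then matters only through the parity of its degree on these surfaces, so infinitely many discriminants can be treated at once.

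Denote by $\sigma_{1,1}$ and $\sigma_2$ the restrictions to $X \subset \Gr(2,5)$ of the Schubert classes of codimension~$2$. Here is the main result.

\begin{theorem}\label{theorem:main}
Let $X$ be a smooth ordinary Gushel--Mukai fourfold over a field of characteristic zero.

\noindent$(i)$ If $\gamma \cdot \sigma_{1,1}$ is odd for some $2$-cycle $\gamma$ on $X$, then $\Sym^2 X \approx X \times \P^4$.

\noindent$(ii)$ If $\gamma \cdot \sigma_2$ is odd for some $2$-cycle $\gamma$ on $X$, then $\Sym^3 X \approx \Sym^2 X \times \P^4$.
\end{theorem}

For instance, both parts apply when $X$ contains a Veronese surface of bidegree $(1,3)$ or $(3,1)$. Over $\CC$ the conclusions can be expressed through the discriminants of Debarre, Iliev and Manivel~\cite{DIM}. We prove in Theorem~\ref{theorem:special} that for a fourfold of discriminant~$d$
\begin{alignat*}{2}
\Sym^2 X &\approx X \times \P^4 \qquad && \text{if $d \not\equiv 0 \bmod 8$},\\
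\Sym^3 X &\approx X \times \P^8 \qquad && \text{if $d \equiv 2 \bmod 8$}.
\end{alignat*}
These equivalences are not explained by rationality. By a theorem of Fay~\cite{Fay}, a very general fourfold of discriminant $d$ is irrational if $d$ is not a sum of two squares, as happens for $d = 42$.

The proof runs as follows. Points of $X$ are lines in $\P^4$. Two general lines span a hyperplane, and the points of $X$ lying in this hyperplane form a quartic del Pezzo surface $S$ of class~$\sigma_{1,1}$. Three general lines have a unique common transversal, and the points of $X$ meeting it form a conic bundle $\Sigma$ of class $\sigma_2$ with six singular fibers. Thus $\Sym^2 X$ and $\Sym^3 X$ are birational to relative symmetric powers of two families of surfaces. For $S$ a zero-cycle of odd degree gives a rational point, and part~$(i)$ follows from classical facts.

For $\Sigma$ we do not have a rational point at our disposal, and we pass to moduli of modules over the even Clifford algebra. A zero-cycle of odd degree lets us realize $\Sym^2\Sigma$ and $\Sym^3\Sigma$ birationally as Severi--Brauer varieties of relative dimensions $1$ and $3$ over the \emph{same} threefold, with the same Brauer class (Theorem~\ref{theorem:conic}). This gives part~$(ii)$.

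Several of the ideas come from elsewhere. Effectivity of zero-cycles on conic bundles is due to Colliot-Th\'el\`ene and Coray~\cite{CTC}, and the use of orders in this subject goes back to Salberger~\cite{Sal}. Comparing vector bundles of weight one on a moduli stack is the method of King and Schofield~\cite{KS}, in the form given by Hoffmann~\cite{Hof}. Birational types of symmetric powers were studied by Koll\'ar for Severi--Brauer varieties~\cite{Kol} and by Porzio for surfaces~\cite{Por}; here we need an actual birational equivalence, in the degrees two and three. The family of surfaces $S$ appears in the work of Iliev and Manivel on conics~\cite{IM}.

We should say plainly what is not achieved. The main problem in this area is to decide which cubic and Gushel--Mukai fourfolds are rational or stably rational, and our results fall short of that. They identify the stable birational classes of $X$, $\Sym^2X$ and $\Sym^3X$, but do not tell whether this class is trivial. We prove nothing for a very general $X$, or for $\Sym^n X$ with $n \ge 4$.

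Section~\ref{section:preliminaries} collects the facts we quote. In Section~\ref{section:single} we consider a single conic bundle and prove a vanishing result for its Clifford modules. Section~\ref{section:moduli} introduces the moduli stacks and compares the symmetric powers of the conic bundle. In Section~\ref{section:families} we construct the two families and prove Theorem~\ref{theorem:main}. Section~\ref{section:special} treats complex fourfolds of given discriminant.

\medskip
{\bf Conventions.}
All fields have characteristic zero. We write $\Sym^n Y = Y^n/\fS_n$, and use $\approx$ for birational equivalence. The projectivization $\P(V)$ parameterizes one-dimensional subspaces. A set of points of an irreducible algebraic stack is called dense if it meets every nonempty open substack.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Symmetric powers}

We will use the following standard observation.

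\begin{lemma}\label{lemma:bundle}
If $Y$ is a geometrically integral variety and $\cV$ is a vector bundle of rank $r+1$ on it, then $\Sym^n(\P_Y(\cV)) \approx \Sym^n Y \times \P^{nr}$, provided $\dim Y > 0$.
\end{lemma}
\begin{proof}
We may assume that $\cV$ is trivial. The generic fiber of the map $\Sym^n(Y \times \P^r) \to \Sym^n Y$ is the Weil restriction of $\P^r$ along a field extension of degree $n$. It contains the Weil restriction of $\mathbb{A}^r$, which is $\mathbb{A}^{nr}$, as a dense open subset.
\end{proof}

\subsection{Geometrically rational surfaces}

Let $K$ be a field. We quote three results.

\begin{theorem}\label{theorem:quoted}
$(a)$ A smooth intersection of two quadrics in $\P^4_K$ with a zero-cycle of odd degree has a $K$-point \textup{(\cite{Cor, Bru})}.

\noindent$(b)$ A smooth intersection of two quadrics in $\P^4_K$ with a $K$-point is $K$-unirational \textup{(\cite[Theorems~29.4 and~30.1]{Man})}.

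\noindent$(c)$ A smooth conic bundle surface over $\P^1_K$ with at most seven singular geometric fibers and with a $K$-point is $K$-unirational \textup{(\cite{KM})}.
\end{theorem}

\begin{corollary}\label{corollary:quartic}
If $S \subset \P^4_K$ is a smooth intersection of two quadrics with a zero-cycle of odd degree, then $\Sym^2 S \approx S \times \P^2$ over $K$.
\end{corollary}
\begin{proof}
By $(a)$ and $(b)$ the $K$-points of $S$ are dense, so one of them lies on no line. Its blowup is a smooth cubic surface $S' \subset \P^3$. A general pair of points of $S'$ determines, and is determined by, the line it spans together with the third point of $S'$ on that line. Hence $\Sym^2 S' \approx \P_{S'}(T_{\P^3}\vert_{S'}) \approx S' \times \P^2$.
\end{proof}

\subsection{Gushel--Mukai fourfolds}

Let $V$ be a vector space of dimension $5$ over a field~$\kk$.

\begin{definition}
An {\sf ordinary Gushel--Mukai fourfold} is a four-dimensional intersection
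\begin{equation*}
X = \Gr(2,V) \cap H \cap Q \subset \P(\textstyle\bigwedge^2 V)
\end{equation*}
of the Grassmannian with a hyperplane $H$ and a quadric $Q$.
\end{definition}

We always assume $X$ smooth; it is then geometrically integral. We denote by $\omega \in \bigwedge^2V^\vee$ an equation of $H$, so that the points of $X$ are $\omega$-isotropic subspaces $U \subset V$. The tautological bundle of rank $2$ on $X$ is denoted by $\cU$. The class $\sigma_{1,1}$ is represented by the condition $U \subset V_4$, and the class $\sigma_2$ by the condition $U \cap V_2 \ne 0$, where $V_i \subset V$ is a general subspace of dimension~$i$.

\section{Clifford modules on a single conic bundle}\label{section:single}

In this section and the next, $K$ is a field, $N$ is a $K$-vector space of dimension $3$, and
\begin{equation*}
\Sigma \subset \P^1 \times \P(N)
\end{equation*}
is a smooth divisor of bidegree $(2,2)$. It is geometrically integral. Its equation is a quadratic form $q$ on $N \otimes \cO_{\P^1}$ with values in $\cO_{\P^1}(2)$.

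The first projection is a conic bundle. Since $\Sigma$ is smooth, the form $q_t$ has corank at most $1$ for each $t \in \P^1$, and the discriminant $\Delta \subset \P^1$ is reduced of degree~$6$. The second projection $\Sigma \to \P(N)$ is dominant of degree~$2$.

\subsection{The even Clifford algebra}

Let $\cB$ be the sheaf of even Clifford algebras of $q$, see~\cite{Kuz08}. The reduced trace splits it as
\begin{equation}\label{eq:clifford}
\cB = \cO \oplus \cB^0, \qquad \cB^0 \cong \textstyle\bigwedge^2 N \otimes \cO(-2).
\end{equation}
In particular $H^0(\cB) = K$ and $\chi(\cB) = -2$. After trivializing $\det N$ we have
\begin{equation}\label{eq:dual}
\cB^\vee \otimes \omega_{\P^1} \cong \cO(-2) \oplus (N \otimes \cO).
\end{equation}

Away from $\Delta$ the algebra $\cB$ is an Azumaya algebra whose Severi--Brauer scheme is $\Sigma$. Explicitly, let $t \notin \Delta$ be a geometric point, so that the fiber $\cB_t$ is a $2 \times 2$ matrix algebra. The trace pairing identifies $N = (\cB_t^0)^\vee$ with the traceless matrices, and $q_t$ with a multiple of the determinant. Thus a point $y \in \Sigma_t$ is a nilpotent matrix $\nu_y$, defined up to a scalar. It corresponds to the two-dimensional left ideal $\cB_t\nu_y$, and
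\begin{equation}\label{eq:nilpotent}
\cB_t\nu_y \cap \cB_t^0 = \langle \nu_y \rangle .
\end{equation}

\begin{definition}
A {\sf rank one module} is a left $\cB$-module $\cE$ locally isomorphic to~$\cB$. Its {\sf level} is $\ell(\cE) = \frac12(\chi(\cB) - \chi(\cE))$.
\end{definition}

Left and right multiplication by $b \in \cB$ both have determinant $\Nrd(b)^2$. Applying this to transition functions, we see that the level is an integer, that $\ell(\cE(m)) = \ell(\cE) - 2m$, and that
\begin{equation}\label{eq:chi}
\chi(\CHom_\cB(\cE,\cF)) = 2(\ell(\cE) - \ell(\cF)) - 2 .
\end{equation}
Similarly, a morphism $\varphi \colon \cE \to \cF$ of rank one modules has a reduced norm $\Nrd\varphi$, which is a section of a line bundle of degree $\ell(\cE) - \ell(\cF)$. We call $\varphi$ {\sf transverse} if $\Nrd\varphi$ has only simple zeros, none of them on $\Delta$. A transverse morphism is injective, and over $\bar K$ its cokernel is a sum of simple modules, one at each zero.

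\begin{lemma}\label{lemma:shift}
Over $\bar K$ there is an $\cO_{\P^1}$-linear autoequivalence of the category of rank one modules that raises levels by $1$ and preserves transverse morphisms.
\end{lemma}
\begin{proof}
Choose $t \in \Delta(\bar K)$ and diagonalize $q$ near $t$. This shows that $\cB$ is locally generated by elements $i$, $j$ such that $ij = -ji$, $i^2$ is a unit, and $j^2$ is a local parameter at $t$. Let $\cJ \subset \cB$ be the two-sided ideal that equals $\cB j = j\cB$ near $t$ and equals $\cB$ elsewhere. It is an invertible bimodule of colength~$2$. The functor $\cJ \otimes_\cB -$ therefore raises levels by $1$. Locally it acts on morphisms by conjugation by $j$, so it preserves reduced norms.
\end{proof}

\subsection{Submodules and symmetric powers}

Let $\cF$ be a rank one module over $K$ and let $n \ge 1$. Denote by $Y_n(\cF)$ the open subscheme of the Quot scheme of $\cF$ that parameterizes rank one submodules $\cE \subset \cF$ of level $\ell(\cF) + n$ whose embedding is transverse.

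\begin{lemma}\label{lemma:quot}
The scheme $Y_n(\cF)$ is smooth, geometrically integral, and birational over $K$ to $\Sym^n\Sigma$.
\end{lemma}
\begin{proof}
The scheme $Y_1(\cF)$ parameterizes the two-dimensional submodules in the fibers of $\cF$ over $\P^1 \setminus \Delta$, so it is a smooth conic fibration over this curve. A module over a central simple algebra is determined by its dimension, so $\cF \cong \cB$ on a dense open subset of $\P^1_K$. Hence $Y_1(\cF) \approx \Sigma$. A quotient supported at $n$ distinct points is the direct sum of its parts at these points, and \'etale locally the same holds in families. Thus $Y_n(\cF)$ is the open subset of $\Sym^n Y_1(\cF)$ formed by tuples lying in distinct fibers.
\end{proof}

Note that the birational type of $Y_n(\cF)$ does not depend on $\cF$. We will exploit this freedom below. The next vanishing is the place where the number of singular fibers matters.

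\begin{lemma}\label{lemma:vanishing}
If $n \ge 2$ and $\cI \subset \cB$ is a general geometric point of $Y_n(\cB)$, then $H^1(\CHom_\cB(\cI,\cB)) = 0$.
\end{lemma}
\begin{proof}
Let $\cI$ correspond to points $y_1,\dots,y_n \in \Sigma$ lying over $t_1,\dots,t_n$. By Serre duality it is enough to show that the subsheaf
\begin{equation*}
\CHom_\cB(\cI,\cB)^\vee \otimes \omega_{\P^1} \subset \cB^\vee \otimes \omega_{\P^1}
\end{equation*}
has no nonzero global sections. By~\eqref{eq:dual} any such section is a constant vector $\nu \in N$.

Near $t_i$ write $\cI = \cB a$. Then $\CHom_\cB(\cI,\cB) = a^{-1}\cB$, and the dual of this lattice with respect to the trace pairing is $\cB a = \cI$. So the value of $\nu$ at $t_i$ is a traceless element of $\cB_{t_i}\nu_{y_i}$. By~\eqref{eq:nilpotent} the vector $\nu$ lies on the line in $N$ given by the image of $y_i$ in $\P(N)$. The map $\Sigma \to \P(N)$ is dominant, so the general points $y_1$ and $y_2$ have distinct images. Hence $\nu = 0$.
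\end{proof}

\section{Moduli spaces of Clifford modules}\label{section:moduli}

The goal of this section is the following result.

\begin{theorem}\label{theorem:conic}
If $\Sigma$ has a zero-cycle of odd degree, then for every $n \ge 2$ there is a birational equivalence over $K$
\begin{equation*}
\Sym^n\Sigma \approx \Sym^2\Sigma \times \P^{2n-4} .
\end{equation*}
\end{theorem}

\subsection{The moduli stacks}

Let $\fM_j$ be the stack of rank one modules of level $j$. It is open in the stack of coherent $\cB$-modules, so it is algebraic and locally of finite type over $K$. Twisting by $\cO(1)$ gives an isomorphism $\fM_j \cong \fM_{j-2}$ over $K$. Lemma~\ref{lemma:shift} identifies stacks of different parity, but only over~$\bar K$.

\begin{lemma}\label{lemma:irreducible}
Each $\fM_j$ is smooth and geometrically irreducible. A general geometric point $\cE$ of $\fM_2$ has only scalar endomorphisms.
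\end{lemma}
\begin{proof}
We work over $\bar K$. The stack is nonempty by Lemma~\ref{lemma:shift}. It is smooth because $\Ext^2_\cB(\cE,\cE) = H^2(\P^1, \CHom_\cB(\cE,\cE)) = 0$.

Let $\cE$ be a point of $\fM_j$. For $m \gg 0$ the bundle $\CHom_\cB(\cE,\cB(m))$ is globally generated. Its general section is invertible at the six points of $\Delta$, vanishes nowhere, and meets the hypersurface $\Nrd = 0$ transversally, by Bertini's theorem. So $\cE$ lies in the image of the morphism $Y_{j+2m}(\cB(m)) \to \fM_j$ for all $m \gg 0$. By Lemma~\ref{lemma:quot}, any two points of $\fM_j$ thus lie in the image of one irreducible variety. Hence $\fM_j$ is connected, and so irreducible.

Finally, $\cB(-1)$ is a point of $\fM_2$ whose endomorphisms are scalar by~\eqref{eq:clifford}. This is an open condition.
\end{proof}

Fix a rank one module $\cF$ of level $j - n$, where $n \ge 2$. On the open substack of $\fM_j$ defined by $H^1(\CHom_\cB(\cE,\cF)) = 0$, the spaces $\Hom_\cB(\cE,\cF)$ form a vector bundle $\cV_\cF$. Its rank is $2n-2$ by~\eqref{eq:chi}. Its total space $\Tot(\cV_\cF)$ is the stack of pairs $(\cE,\varphi)$. A pair with transverse $\varphi$ has no nontrivial automorphisms and is the same as the submodule $\varphi(\cE) \subset \cF$. So we have an isomorphism of open substacks
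\begin{equation}\label{eq:total}
\{ (\cE,\varphi) \in \Tot(\cV_\cF) \mid \text{$\varphi$ is transverse} \} \cong
\{ \cE \in Y_n(\cF) \mid H^1(\CHom_\cB(\cE,\cF)) = 0 \}.
\end{equation}

The zero-cycle of odd degree is used only in the next lemma.

\begin{lemma}\label{lemma:dense}
If $\Sigma$ has a zero-cycle of odd degree, then $K$-points are dense in $\fM_j$ for every $j$.
\end{lemma}
\begin{proof}
The surface has a closed point whose residue field $L$ has odd degree $e$ over $K$. By Theorem~\ref{theorem:quoted}$(c)$ the surface $\Sigma_L$ is $L$-unirational. Hence its Weil restriction $R_{L/K}\Sigma_L$ is $K$-unirational. This Weil restriction dominates $\Sym^e\Sigma$, so $K$-points are dense in $\Sym^n\Sigma$ for every positive multiple $n$ of $e$. By Lemma~\ref{lemma:quot} they are dense in $Y_n(\cB)$ as well.

For $n \ge 2$ the morphism $Y_n(\cB) \to \fM_n$ is smooth on a nonempty open subset, by Lemma~\ref{lemma:vanishing} and~\eqref{eq:total}. It is therefore dominant by Lemma~\ref{lemma:irreducible}. So $K$-points are dense in $\fM_{2e}$ and in $\fM_{3e}$. Since $e$ is odd, every $\fM_j$ is isomorphic over $K$ to one of these two stacks.
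\end{proof}

\subsection{Two bundles on one gerbe}

We now choose a target module that places $\Sym^n\Sigma$ over $\fM_2$.

\begin{proposition}\label{proposition:target}
Assume that $\Sigma$ has a zero-cycle of odd degree, and let $n \ge 2$. There is a rank one module $\cF_n$ of level $2-n$ over $K$ such that $\cV_{\cF_n}$ is defined on a dense open substack of $\fM_2$, and $\Tot(\cV_{\cF_n})$ is birational to $\Sym^n\Sigma$.
\end{proposition}
\begin{proof}
Let $\fU \subset \fM_2 \times \fM_{2-n}$ be the locus of pairs $(\cE,\cF)$ such that $H^1(\CHom_\cB(\cE,\cF)) = 0$ and a transverse morphism $\cE \to \cF$ exists. It is open. Indeed, the first condition is open, and where it holds $\fU$ is the image of an open substack of a vector bundle.

It is also nonempty. To see this, take a general $\cI \subset \cB$ of level $n$ over $\bar K$, and apply to the pair $(\cI,\cB)$ the $(2-n)$-th power of the autoequivalence of Lemma~\ref{lemma:shift}. This does not change the sheaf of homomorphisms, so the resulting pair lies in $\fU$ by Lemma~\ref{lemma:vanishing}.

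The projection $\fU \to \fM_{2-n}$ is smooth, so its image is a nonempty open substack. By Lemma~\ref{lemma:dense} it contains a $K$-point $\cF_n$. For this module both sides of~\eqref{eq:total} are nonempty. They are dense in $\Tot(\cV_{\cF_n})$ and in $Y_n(\cF_n)$ respectively, since both of these are irreducible. It remains to apply Lemma~\ref{lemma:quot}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:conic}}]
Choose $\cF_2$ and $\cF_n$ as in Proposition~\ref{proposition:target}. By Lemma~\ref{lemma:irreducible} there is a dense open substack $\fM^\circ \subset \fM_2$ on which all modules have only scalar endomorphisms, and on which both bundles $\cV_{\cF_2}$ and $\cV_{\cF_n}$ are defined. After shrinking, $\fM^\circ$ is a $\Gm$-gerbe over an integral variety $M$.

The two bundles have ranks $2$ and $2n-2$, and scalar automorphisms of $\cE$ act on both with weight $-1$. Over the generic point of $M$, bundles of weight $-1$ are the same as modules over a central simple $K(M)$-algebra. So they are determined up to isomorphism by their rank. Shrinking $M$ once more, we obtain
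\begin{equation*}
\cV_{\cF_n} \cong \cV_{\cF_2}^{\oplus(n-1)} .
\end{equation*}
The projection to the first summand makes $\Tot(\cV_{\cF_n})$ a vector bundle of rank $2n-4$ over $\Tot(\cV_{\cF_2})$. The latter stack contains a dense open subset of $\Sym^2\Sigma$, and a vector bundle on a variety is generically trivial. So the theorem follows from Proposition~\ref{proposition:target}.
\end{proof}

\section{Two families of surfaces}\label{section:families}

Now let $X$ be a smooth ordinary Gushel--Mukai fourfold over $\kk$. We construct two covering families of surfaces on $X$ and compare their relative symmetric powers with the symmetric powers of $X$.

If $I \to B$ is a morphism of varieties with geometrically integral generic fiber $Z$, we denote by $I^n_B$ the unique component of the $n$-th fiber power that dominates $B$. The function field of $I^n_B/\fS_n$ is the function field of the $\kk(B)$-variety $\Sym^n Z$.

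\subsection{Quartic del Pezzo surfaces}

Consider the incidence variety
\begin{equation*}
I = \{ (U,V_4) \in X \times \P(V^\vee) \mid U \subset V_4 \}.
\end{equation*}
It is a Zariski locally trivial $\P^2$-bundle over $X$, so it is smooth of dimension~$6$. Set $B = \P(V^\vee)$, and let $S$ be the generic fiber of $I \to B$.

\begin{lemma}\label{lemma:first}
The surface $S$ is a smooth intersection of two quadrics in $\P^4$. A $2$-cycle $\gamma$ on $X$ induces a zero-cycle of degree $\gamma \cdot \sigma_{1,1}$ on $S$. Moreover, $I^2_B/\fS_2 \approx \Sym^2 X$.
\end{lemma}
\begin{proof}
For general $V_4$ the fiber $X \cap \Gr(2,V_4)$ is cut out in $\P(\bigwedge^2V_4) \cap H \cong \P^4$ by $Q$ and the Pl\"ucker quadric. In particular it is nonempty. By generic smoothness, $S$ is smooth of dimension $6 - 4 = 2$. The required zero-cycle is the restriction to $S$ of the flat pullback of $\gamma$ to $I$.

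Two general points $U_1$, $U_2$ of a general fiber span $V_4$. Otherwise any two of its points would be orthogonal for the Pl\"ucker quadric, and the fiber would lie in a plane. So the $\fS_2$-equivariant map $I^2_B \to X \times X$ is generically injective. Both sides have dimension $8$, hence the map is birational.
\end{proof}

\subsection{Conic bundles}

Next, consider
\begin{equation*}
J = \{ (U,V_1,V_2) \in X \times \P(V) \times \Gr(2,V) \mid V_1 \subset U \cap V_2 \}.
\end{equation*}
It is a $\P^3$-bundle over $\P_X(\cU)$, so it is smooth of dimension $8$. Set $G = \Gr(2,V)$, and let $\Sigma$ be the generic fiber of $J \to G$.

\begin{lemma}\label{lemma:second}
The surface $\Sigma$ is a smooth divisor of bidegree $(2,2)$ in $\P^1 \times \P^2$ over $\kk(G)$. A $2$-cycle $\gamma$ on $X$ induces a zero-cycle of degree $\gamma \cdot \sigma_2$ on $\Sigma$. Moreover,
\begin{equation*}
J^2_G/\fS_2 \approx \Sym^2 X \times \P^2
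\qquad\text{and}\qquad
J^3_G/\fS_3 \approx \Sym^3 X .
\end{equation*}
\end{lemma}
\begin{proof}
For general $V_2$ the form $\omega\vert_{V_2}$ is nondegenerate. So $V = V_2 \oplus N$, where $N$ is the orthogonal of $V_2$. The orthogonal of a nonzero vector $v \in V_2$ is $\langle v \rangle \oplus N$. Hence the isotropic two-dimensional subspaces containing $v$ are the subspaces $\langle v,w \rangle$ with $[w] \in \P(N)$.

The fiber of $J$ over $V_2$ is therefore the intersection of $Q$ with the Segre variety
\begin{equation*}
\P(V_2) \times \P(N) \subset \P(V_2 \otimes N) \subset \P(\textstyle\bigwedge^2V).
\end{equation*}
It is nonempty, so by generic smoothness $\Sigma$ is smooth of dimension $8 - 6 = 2$. This proves the first claim. The second is proved as in Lemma~\ref{lemma:first}.

Let $U_i = \langle v_i,w_i \rangle$, $1 \le i \le 3$, be general points of a general fiber. Both projections of this fiber are dominant. So any two of the $v_i$ span $V_2$, and the $w_i$ form a basis of $N$.

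Since $V_2 = \langle v_1,v_2 \rangle$, the map $J^2_G \to \P_X(\cU) \times \P_X(\cU)$ is generically injective. Both sides have dimension $10$, so it is birational. By Lemma~\ref{lemma:bundle},
\begin{equation*}
J^2_G/\fS_2 \approx \Sym^2(\P_X(\cU)) \approx \Sym^2X \times \P^2 .
\end{equation*}

Finally, for $i \ne j$ we have $U_i + U_j = V_2 \oplus \langle w_i,w_j \rangle$. Consequently
\begin{equation*}
V_2 = (U_1 + U_2) \cap (U_1 + U_3) \cap (U_2 + U_3)
\qquad\text{and}\qquad
\langle v_i \rangle = U_i \cap V_2 .
\end{equation*}
Thus the $\fS_3$-equivariant map $J^3_G \to X^3$ is generically injective. Both sides have dimension $12$, so it is birational.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
$(i)$ By Lemma~\ref{lemma:first} the surface $S$ has a zero-cycle of odd degree. Applying Corollary~\ref{corollary:quartic} over $\kk(B)$, we obtain
\begin{equation*}
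\Sym^2X \approx I^2_B/\fS_2 \approx I \times \P^2 \approx X \times \P^4 .
\end{equation*}

$(ii)$ By Lemma~\ref{lemma:second} the surface $\Sigma$ has a zero-cycle of odd degree. Applying Theorem~\ref{theorem:conic} with $n = 3$ over $\kk(G)$, we obtain
\begin{equation*}
\Sym^3X \approx J^3_G/\fS_3 \approx (J^2_G/\fS_2) \times \P^2 \approx \Sym^2X \times \P^4 . \qedhere
\end{equation*}
\end{proof}

\begin{corollary}
Assume that both hypotheses of Theorem~\textup{\ref{theorem:main}} hold. Let $\Gamma \subset \fS_n$, where $n = 2^a3^b$, be an iterated wreath product of $a$ copies of $\fS_2$ and $b$ copies of $\fS_3$, taken in any order. Then $X^n/\Gamma \approx X \times \P^{4n-4}$.
\end{corollary}
\begin{proof}
The quotient is obtained from $X$ by repeatedly taking symmetric squares and cubes. By Lemma~\ref{lemma:bundle} and Theorem~\ref{theorem:main}, each of these operations takes a variety birational to some $X \times \P^r$ to another such variety.
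\end{proof}

\begin{remark}
The hypothesis of part~$(ii)$ is necessary for an equivalence that respects the projections to $G$. Indeed, $\Sigma$ has degree $2$ over $\P^2$, so its Hilbert square has a $\kk(G)$-point. If $\Sym^3\Sigma$ is stably birational to $\Sym^2\Sigma$, then by the Lang--Nishimura lemma $\Sigma$ has a zero-cycle of degree $3$. On the other hand, $J$ is an iterated projective bundle over $X$. So the degree of any zero-cycle on $\Sigma$ is a combination of numbers $\gamma \cdot \sigma_2$ and of intersection numbers of divisor classes restricted from $\P^1 \times \P^2$. The latter are even.
\end{remark}

\section{Special fourfolds}\label{section:special}

In this section $\kk = \CC$. Following~\cite{DIM}, we say that $X$ has {\sf discriminant} $d$ if $H^4(X,\ZZ) \cap H^{2,2}(X)$ has a primitive sublattice of rank $3$ and discriminant $d$ containing $\sigma_{1,1}$ and $\sigma_2$. Set
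\begin{equation*}
e = \sigma_{1,1}, \qquad f = \sigma_2 - \sigma_{1,1},
\qquad\text{so that}\qquad e^2 = f^2 = 2, \quad e \cdot f = 0 .
\end{equation*}
We use the following known facts.
\begin{enumerate}
\item The lattice $\langle e,f \rangle$ is primitive in $H^4(X,\ZZ)$, and its orthogonal complement is even~\cite{DIM}.
\item Every integral Hodge class in $H^4(X,\ZZ)$ is algebraic~\cite{Per}.
\item There is a smooth ordinary Gushel--Mukai fourfold $X^\vee$ dual to $X$, and it is birational to $X$~\cite{DK18}. The period points of $X$ and $X^\vee$ differ by O'Grady's involution~\cite{OG, DK19}. That is, there is a Hodge isometry $H^4(X,\ZZ) \cong H^4(X^\vee,\ZZ)$ taking $(e,f)$ to $(f,e)$.
\end{enumerate}

\begin{theorem}\label{theorem:special}
Let $X$ be a smooth ordinary complex Gushel--Mukai fourfold of discriminant~$d$. If $d \not\equiv 0 \bmod 8$, then $\Sym^2X \approx X \times \P^4$. If $d \equiv 2 \bmod 8$, then also $\Sym^3X \approx X \times \P^8$.
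\end{theorem}
\begin{proof}
Complete $e$, $f$ to a basis $e$, $f$, $\gamma$ of the rank $3$ lattice. By~(2) the class $\gamma$ is algebraic. Set $a = \gamma \cdot e$ and $b = \gamma \cdot f$. Then
\begin{equation*}
d = 4\gamma^2 - 2a^2 - 2b^2,
\qquad \gamma \cdot \sigma_{1,1} = a,
\qquad \gamma \cdot \sigma_2 = a + b .
\end{equation*}

If $a$ and $b$ are both even, we may replace $\gamma$ by $\gamma - \frac a2 e - \frac b2 f$. Then $d = 4\gamma^2$ is divisible by $8$ by~(1). So for $d \not\equiv 0 \bmod 8$ at least one of $a$ and $b$ is odd. If $a$ is odd, Theorem~\ref{theorem:main}$(i)$ applies to $X$. If $b$ is odd, then by~(2) and~(3) it applies to $X^\vee$, which is birational to $X$. In both cases $\Sym^2X \approx X \times \P^4$.

If $d \equiv 2 \bmod 8$, the formula for $d$ shows that $a+b$ is odd. Then Theorem~\ref{theorem:main}$(ii)$ gives $\Sym^3X \approx \Sym^2X \times \P^4 \approx X \times \P^8$.
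\end{proof}

By~\cite{DIM}, for every $d \ge 10$ with $d \equiv 2 \bmod 8$ the fourfolds of discriminant $d$ form a nonempty divisor in the moduli space. Hence both equivalences hold for a Zariski dense set of Gushel--Mukai fourfolds. By~\cite{Fay} this set contains irrational fourfolds of discriminant $d$ for each such $d$ that is not a sum of two squares.

\end{document}
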